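\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{bm,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\vs}{\bm{s}}
\newcommand{\vw}{\bm{w}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\reach}{\operatorname{reach}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\wbot}{\operatorname{bottom}}
\newcommand{\wtop}{\operatorname{top}}

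\begin{document}

\title{A short proof of the algebraicity of nondeterministic bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{nondeterministic walk} is a sequence of finite sets of integers. It is a
\emph{nondeterministic bridge} if one can pick an element in each set so that the sum is zero.
De Panafieu and Wallner proved that, for every finite step set, the generating function of these
bridges by length, lowest and highest reachable point is algebraic.

We give a short, self-contained proof of their theorem, with arbitrary weights. Their
classification of the sets of reachable points is replaced by one application of the pigeonhole
principle. Independently, we recover their asymptotic counts of bridges, meanders, and excursions
of Dyck and Motzkin type, without the kernel method or computer algebra.

\bigskip

\textbf{Keywords.} Lattice paths, nondeterministic walks, algebraic generating functions,
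sumsets, finite automata.
\end{abstract}

\tableofcontents

\section{Introduction}

One-dimensional lattice paths are a standard source of algebraic generating
functions~\cite{BF02}. De Panafieu, Lamali, and Wallner~\cite{PLW19,PW} introduced a variant in
which each step offers several choices, and a constraint counts as met when some sequence of
choices meets it. A path then has a whole set of endpoints, and this set may have holes. In this
paper we show that bridges can be counted without describing the holes. We first recall the model.

\paragraph{Classical walks.}
A \emph{walk} is a finite sequence $v=(v_1,\dots,v_n)$ of integers. Its \emph{height} at time $j$
is $v_1+\dots+v_j$, and its \emph{endpoint} is its height at time $n$. It is a \emph{bridge} if
the endpoint is $0$, a \emph{meander} if no height is negative, and an \emph{excursion} if both hold.

\paragraph{Nondeterministic walks.}
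We keep the vocabulary of~\cite{PW}.

\begin{definition}[N-walks]
Let $S$ be a finite family of nonempty finite sets of integers, called \emph{N-steps}. An
\emph{N-walk} is a word $w=(\vw_1,\dots,\vw_n)$ over $S$, and $|w|=n$ is its length. A walk
$(v_1,\dots,v_n)$ is \emph{compatible} with $w$ if $v_i\in\vw_i$ for all $i$. We call $w$ an
\emph{N-bridge}, \emph{N-meander}, or \emph{N-excursion} if some compatible walk is a bridge,
meander, or excursion, respectively.
\end{definition}

\begin{definition}[Reachable points]
The endpoints of the walks compatible with $w$ are its \emph{reachable points}. They form the
sumset $\reach(w)=\vw_1+\dots+\vw_n$, whose extreme elements are $\min(w)=\sum_i\min(\vw_i)$ and
$\max(w)=\sum_i\max(\vw_i)$. The empty N-walk reaches only~$0$.
\end{definition}

Each N-step $\vs$ carries a weight $p_{\vs}$ in a field $\KK$ of characteristic zero; the weights
may be independent indeterminates. The generating function of a family $\mathcal W$ of N-walks is
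\[
  \sum_{w\in\mathcal W} p_{\vw_1}\cdots p_{\vw_{|w|}}\,x^{\min(w)}y^{\max(w)}t^{|w|}
  \ \in\ \KK[x^{\pm1},y^{\pm1}][[t]].
\]

\subsection{Main results}

Our main contribution is a new proof of \cite[Theorem~5.1]{PW}, restated below as
Theorem~\ref{th:main}: \emph{for every $S$, the generating function $B(x,y;t)$ of N-bridges is
algebraic.}

The idea is to look only at the reachable multiples of a suitable integer $m$. By the pigeonhole
principle, they are consecutive multiples of $m$, and the first and last of them lie within $2m$
of $\min(w)$ and $\max(w)$. So two inequalities decide whether $0$ is reachable, and a finite
automaton finds these inequalities by remembering the two ends of $\reach(w)$.

The other results announced as main results in~\cite{PW} are the asymptotic formulas of
Table~\ref{tab:asy}. They concern the \emph{Dyck} N-steps $S_D$ and the \emph{Motzkin} N-steps
$S_M$, which are the nonempty subsets of $\{-1,1\}$ and of $\{-1,0,1\}$. We give a separate,
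elementary derivation of this table. We do not revisit the limit laws of~\cite{PW} or its refined
series for N-meanders.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{lcc}
\toprule
 & Dyck N-steps & Motzkin N-steps\\
\midrule
N-bridges
 & $3^n-2\sqrt2\,\frac{8^{n/2}}{\sqrt{\pi n}}+\bigO\big(\frac{8^{n/2}}{n^{3/2}}\big)$
 & $7^n-\sqrt3\,\frac{6^n}{\sqrt{\pi n}}+\bigO\big(\frac{6^n}{n^{3/2}}\big)$\\
N-meanders
 & $\frac12 3^n+\mu_n\frac{8^{n/2}}{\sqrt{\pi n^3}}+\bigO\big(\frac{8^{n/2}}{n^{5/2}}\big)$
 & $\frac34 7^n+\frac{3\sqrt3}{2}\frac{6^n}{\sqrt{\pi n^3}}+\bigO\big(\frac{6^n}{n^{5/2}}\big)$\\
N-excursions
 & $\frac14 3^n+4\sqrt2\,\frac{8^{n/2}}{\sqrt{\pi n^3}}+\bigO\big(\frac{8^{n/2}}{n^{5/2}}\big)$
 & $\frac9{16}7^n-\gamma\frac{6^n}{\sqrt{\pi n^3}}+\bigO\big(\frac{6^n}{n^{5/2}}\big)$\\
\bottomrule
\end{tabular}
\caption{Unweighted counts in length $n$, first obtained in~\cite{PLW19,PW}. For Dyck N-bridges
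and N-excursions $n$ is even, as there are none of odd length. Here $\mu_n=6\sqrt2$ for even $n$,
$\mu_n=8$ for odd $n$, and $\gamma=3\sqrt3\,(5\sqrt{17}-13)/64\approx0.6183$.}
\label{tab:asy}
\end{table}

\subsection{Motivation and related work}

\paragraph{Networks.}
N-walks were designed to model routes through a network whose nodes can wrap a packet in a
protocol, unwrap it, or choose between the two~\cite{PLW19}. Usable routes correspond to N-excursions.

\paragraph{The earlier proof.}
The algebraicity of N-bridges is stated in~\cite{PLW19}, and the argument is developed in full
in~\cite[Section~5]{PW}. We know of no other proof. It sorts the sets of reachable points into
\emph{types} with five parameters, which describe a periodic pattern and its defects at both ends.
One lemma uses Frobenius numbers to find the type of a sumset in which every N-step occurs often.
A second adds a finite set to a type, and a third normalizes types. An automaton is then built by
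induction over the subsets of $S$, with a threshold for each subset. We need none of these steps.

We do keep the outer frame of that proof: a finite automaton gives rational series, and one-sided
parts of rational series are algebraic. We also keep the observation, attributed in~\cite{PW} to
Bousquet-M\'elou, that ending too high and ending too low are disjoint events.

\paragraph{Sumsets and exchanges.}
Nathanson~\cite{N72} described the sum of many copies of a finite integer set. Han, Kirfel, and
Nathanson~\cite{HKN98} extended this to several sets, each used many times; see also~\cite{N20}.
These theorems are close to the lemmas on types, and we do not use them. Our
Proposition~\ref{prop:exchange} says less, but it holds however often each N-step occurs, which is
why no case distinction arises. Its proof trades a block of equal summands between two solutions.
This is a familiar device, and related exchanges give proximity bounds for knapsack
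problems~\cite{PRW21}. Recording the least element of a residue class is the idea behind the
Ap\'ery set of a numerical semigroup~\cite{A46}.

\paragraph{Dyck and Motzkin steps.}
In~\cite{PW}, N-excursions are counted by two rounds of the kernel method, applied to a matrix
equation in the Motzkin case. We use instead a test on prefixes and suffixes, which is folklore
for bracket words with wildcards. Our treatment of N-meanders and N-bridges for these two step
sets is essentially that of~\cite{PW}, and is included to complete the table.

\subsection{Outline of the paper}

Section~\ref{sec:tools} recalls two classical tools. Section~\ref{sec:small} derives
Table~\ref{tab:asy}, and Section~\ref{sec:general} proves the main theorem. These last two
sections are independent, so a reader who wants only the main theorem can go from
Section~\ref{sec:tools} straight to Section~\ref{sec:general}.

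\section{Techniques from Analytic Combinatorics}
\label{sec:tools}

\subsection{Finite automata}
\label{sec:automata}

Write $w\cdot\vs$ for $w$ followed by $\vs$. By a \emph{finite automaton} we mean a map $\sigma$
from N-walks to a finite set of \emph{states} such that $\sigma(w\cdot\vs)$ depends only on
$\sigma(w)$ and $\vs$. Let $F_q(x,y;t)$ be the generating function of the N-walks with state $q$.
Let $A_{q,q'}$ be the sum of $p_{\vs}x^{\min(\vs)}y^{\max(\vs)}$ over the N-steps leading from $q$
to $q'$, and let $\bm e$ be the unit row vector at the state of the empty N-walk. Since $\min$ and
$\max$ are additive,
\begin{equation}\label{eq:transfer}
  (F_q)_q=\sum_{n\ge0}t^n\bm e A^n=\bm e\,(\id-tA)^{-1}.
\end{equation}
Thus each $F_q$ is rational, with a denominator $\det(\id-tA)$ that equals $1$ at $t=0$.

\subsection{One-sided parts of rational series}

The operator $[x^{\le c}]$ keeps the monomials in which the exponent of $x$ is at most $c$, and
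$[x^{<c}]=[x^{\le c-1}]$. The next lemma is classical; see \cite[Section~6]{G80} and
\cite[Section~6.3]{S99}. We recall the usual proof.

\begin{lemma}\label{lem:part}
Let $\LL$ be a field of characteristic zero and let $G,H\in\LL[x^{\pm1},t]$ with $H(x,0)=1$.
Expand $F=G/H$ in powers of $t$. Then $[x^{\le c}]F$ is algebraic over $\LL(x,t)$ for every integer $c$.
\end{lemma}

\begin{proof}
After multiplying $F$ by a power of $x$, we may take $c=-1$. Decompose $F$ into partial fractions
in $x$ over the algebraically closed field of Puiseux series in $t$ with coefficients in
$\overline{\LL}$. We get a Laurent polynomial in $x$ plus finitely many terms $\lambda/(x-\xi)^j$,
where $\xi\neq0$ is a root of $H$. All roots and coefficients are algebraic over $\LL(t)$. As
$H(x,0)=1$, the valuation of $\xi$ in $t$ is not zero. The expansion of $1/(x-\xi)$ is
$\sum_{i\ge0}\xi^ix^{-i-1}$ if this valuation is positive, and $-\sum_{i\ge0}\xi^{-i-1}x^i$ if it
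is negative. So $[x^{<0}]$ keeps or deletes each term as a whole, and leaves a finite sum of
algebraic functions.
\end{proof}

\section{Dyck and Motzkin N-walks}
\label{sec:small}

In this section all weights are $1$ and $x=y=1$. Besides $S_D$ and $S_M$ we use the set
\[
  S_R=\big\{\{-1\},\{0\},\{1\},\{-1,1\}\big\}.
\]
An N-walk is \emph{rigid} if its N-steps lie in $S_R$ (this is type~II in~\cite{PW}). It is
\emph{odd} if it is rigid and has an odd number of N-steps other than $\{0\}$. A Motzkin N-walk
that is not rigid has an N-step that is an interval of at least two integers.

Let $S$ be $S_D$, $S_R$, or $S_M$. Let $a$ and $b$ be the numbers of N-steps with maximum $1$ and
$0$, so that $(a,b)$ is $(2,0)$, $(2,1)$, or $(4,2)$. The \emph{top path} of an N-walk picks the
maximum of each N-step, and the \emph{bottom path} picks the minimum. The \emph{mirror} of an
N-walk is obtained by reversing it and negating its N-steps. This exchanges prefixes with
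suffixes, and $\max$ with $-\min$.

A \emph{descent} is an N-walk whose top path ends at its first visit to $-1$. Splitting off the
first N-step shows that the generating function $P$ of descents satisfies $P=t(1+bP+aP^2)$, so
\begin{equation}\label{eq:P}
  P=\frac{1-bt-\sqrt\Delta}{2at},\qquad \Delta=(1-bt)^2-4at^2.
\end{equation}
We write $P_D$, $P_R$, $P_M$ when the set $S$ has to be named.

\subsection{N-bridges and N-meanders}

\begin{proposition}\label{prop:easy}
The N-meanders, and the N-walks with $\min(w)\le0\le\max(w)$, are counted respectively by
\[
  \frac{1-P}{1-|S|t}\qquad\text{and}\qquad\frac{1-(b+2)t}{(1-|S|t)\sqrt\Delta}.
\]
The N-bridges are the members of the second family that are not odd.
\end{proposition}

\begin{proof}
An N-walk is an N-meander exactly when its top path is a meander, that is, when it does not start
with a descent. This gives the first series.

Cutting the top path at its zeros shows that N-walks with $\max(w)=0$ are counted by
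$1/(1-bt-2atP)=1/\sqrt\Delta$. An N-walk with $\max(w)<0$ is a nonempty sequence of descents
followed by one of these. The N-walks with $\min(w)>0$ are the mirrors of those with $\max(w)<0$,
and the two families are disjoint. Hence the second series is
$\frac1{1-|S|t}-\frac{2P}{(1-P)\sqrt\Delta}$, which simplifies as stated.

A rigid N-walk reaches every second integer from $\min(w)$ to $\max(w)$, and these integers are
odd exactly when $w$ is odd. Any other N-walk reaches the whole interval, because adding a Motzkin
N-step to an interval of at least two integers gives another such interval.
\end{proof}

\subsection{N-excursions}

\begin{definition}[Balanced and strict N-walks]
An N-walk is \emph{balanced} if $\max(u)\ge0$ for each nonempty prefix $u$ and $\min(u)\le0$ for
each nonempty suffix $u$. It is \emph{strict} if all these inequalities are strict.
\end{definition}

Every N-excursion is balanced. We count the balanced N-walks and then remove the surplus.

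\begin{proposition}\label{prop:balanced}
The generating function of balanced N-walks is $(1-P)^2/(1-|S|t)$.
\end{proposition}

\begin{proof}
An N-walk is unbalanced exactly when it starts with a descent or ends with the mirror of a
descent. These two factors cannot overlap. Indeed, their overlap $u$ would satisfy $\max(u)<0$ as
a nonempty suffix of the first, and $\min(u)>0$ as a nonempty prefix of the second.
Inclusion--exclusion therefore gives $(1-2P+P^2)/(1-|S|t)$.
\end{proof}

\begin{lemma}\label{lem:strict}
A strict N-walk is an N-excursion if and only if it is not odd.
\end{lemma}

\begin{proof}
An odd N-walk does not reach $0$. Conversely, let $w$ be strict, not odd, and of length~$n$. If
$n\le1$, then $w$ is empty or equal to $(\{-1,0,1\})$, and we are done. Otherwise $1\in\vw_1$,
$-1\in\vw_n$, and $w'=(\vw_2,\dots,\vw_{n-1})$ is balanced.

For the moment, allow an \emph{illegal} step $0$ in each $\{-1,1\}$, so that all N-steps become
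intervals. For a prefix $u$ of $w'$, let $h(u)$ be the largest value of $\min(u')$ over the
suffixes $u'$ of $u$, the empty one included. Then $h(u\cdot\vs)=\max\{0,h(u)+\min(\vs)\}$. By
induction, the endpoints of the meanders compatible with $u$ form the interval $[h(u),\max(u)]$,
which is nonempty since the top path is a meander. As $h(w')=0$, we obtain an excursion for $w'$.
Framing it by $1$ and $-1$ gives an excursion $v$ for $w$ that is positive at times $1,\dots,n-1$.

Remove the illegal steps of $v$ in pairs, changing the earlier one to $1$ and the later one to
$-1$. No height decreases. Suppose that one illegal step $v_i$ remains. Since $v$ has an even
number of nonzero steps, $w$ would be odd if it were rigid. So some $\vw_j$ is an interval of at
least two integers. Choose $\varepsilon=\pm1$ with $v_j+\varepsilon\in\vw_j$, add $\varepsilon$ to
$v_j$, and set $v_i=-\varepsilon$. Heights change by at most $1$, and only at times when they were
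positive. The result is an excursion compatible with $w$.
\end{proof}

\begin{theorem}\label{th:excursions}
Dyck N-excursions are counted by the even part of $(1-P_D)^2/(1-3t)$. Motzkin N-excursions are
counted by
\[
  \frac{(1-P_M)^2}{1-7t}-\frac{P_M^2}{P_R^2}\,\Omega,
  \qquad\text{where}\qquad
  \Omega=\frac12\left(\frac{(1-P_R)^2}{1-4t}-\frac{(1+P_R)^2}{1+2t}\right).
\]
\end{theorem}

\begin{proof}
Factor a balanced N-walk as $w=\alpha u\beta$, where $\alpha$ is the longest prefix with
$\max(\alpha)=0$ and $\beta$ is the longest suffix of the rest with $\min(\beta)=0$. Then the top
path of $\alpha$ is an excursion, the bottom path of $\beta$ is an excursion, and $u$ is strict.
Every excursion compatible with $w$ has height $0$ at both ends of $u$. By Lemma~\ref{lem:strict},
$w$ fails to be an N-excursion exactly when $u$ is odd. For rigid $w$ this means that $w$ is odd,
since $\alpha$ and $\beta$ reach $0$. The Dyck case follows.

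Conversely, take any $\alpha,u,\beta$ with these three properties and $u$ nonempty. In
$\alpha u\beta$, prefixes longer than $\alpha$ have positive maximum, and suffixes longer than
$\beta$ have negative minimum. So $\alpha u\beta$ is balanced, and this is its factorization. The
factors $\alpha$ are counted by $P/t$, as appending $\{-1\}$ turns them into the descents. The
factors $\beta$ are their mirrors. Hence the balanced N-walks that are not N-excursions are
counted by $P^2V/t^2$, where $V$ counts the odd strict N-walks.

The series $V$ is the same for $S_M$ and $S_R$. For $S_R$, the series $P_R^2V/t^2$ counts the odd
balanced N-walks, and it remains to see that it equals $\Omega$. Give weight $-1$ to each N-step
of $S_R$ other than $\{0\}$. The total weight $4$ becomes $-2$, and $P_R$ becomes $-P_R$ because
rigid descents are odd. The proof of Proposition~\ref{prop:balanced} now gives the signed count
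$(1+P_R)^2/(1+2t)$. Half the difference between the unsigned and signed counts is $\Omega$.
\end{proof}

\begin{corollary}
The estimates in Table~\ref{tab:asy} hold.
\end{corollary}

\begin{proof}
In the Dyck case, put $\delta=\sqrt{1-8t^2}$. The series of N-bridges, N-meanders, and
N-excursions found above are
\[
  \frac{1-6t^2}{(1-9t^2)\,\delta},\qquad
  \frac{4t-1+\delta}{4t(1-3t)},\qquad
  \frac{1-8t^2-(1-12t^2)\,\delta}{8t^2(1-9t^2)}.
\]
In the Motzkin case, put $\delta=\sqrt{1-6t}$. Any series counting odd N-walks, such as $V$, is
analytic for $|t|<1/4$. By~\eqref{eq:P} we have $P_M(1/7)=1/4$ and
$P_M=\frac12-\frac{\sqrt3}2\delta+\bigO(\delta^2)$. Moreover $P_R(1/6)=(5-\sqrt{17})/4$, so
$\Omega/P_R^2$ takes the value $\kappa=(57+15\sqrt{17})/16$ at $t=1/6$. The polar parts, and the
leading singular terms at $\delta=0$, are therefore as follows.
\[
\renewcommand{\arraystretch}{1.5}
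\begin{array}{l@{\qquad}cc@{\qquad}cc}
 & \multicolumn{2}{c}{\text{Dyck}} & \multicolumn{2}{c}{\text{Motzkin}}\\
\text{N-bridges} & \frac1{1-9t^2} & -2/\delta & \frac1{1-7t} & -\sqrt3/\delta\\
\text{N-meanders} & \frac{1/2}{1-3t} & -(6+2/t)\,\delta & \frac{3/4}{1-7t} & -3\sqrt3\,\delta\\
\text{N-excursions} & \frac{1/4}{1-9t^2} & -4\,\delta & \frac{9/16}{1-7t}
  & \frac{\sqrt3}2(\kappa-6)\,\delta
\end{array}
\]
Without its polar part, each series is analytic in a slit disc that extends beyond the zeros of
$\delta$. Singularity analysis~\cite[Chapter~VI]{FS09} thus applies. It turns $(1-z)^{-1/2}$ and
$(1-z)^{1/2}$ into coefficients $1/\sqrt{\pi n}$ and $-1/(2\sqrt{\pi n^3})$ of $z^n$, with relative
error $\bigO(1/n)$, and the later singular terms fall within this error. Taking $z=8t^2$ or $z=6t$
gives the table, with $\gamma=\sqrt3(\kappa-6)/4$.
\end{proof}

\section{N-bridges with general N-steps}
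\label{sec:general}

We return to an arbitrary finite set $S$ of N-steps, with arbitrary weights and all three variables.

\begin{theorem}[{de Panafieu and Wallner~\cite[Theorem~5.1]{PW}}]\label{th:main}
The generating function $B(x,y;t)$ of N-bridges over $S$ is algebraic over $\KK(x,y,t)$.
\end{theorem}

\subsection{Exchanging steps}

Fix an integer $d\ge1$ such that $\max(\vs)-\min(\vs)\le d$ for all $\vs\in S$, and set
\[
  \ell=\operatorname{lcm}(1,\dots,d),\qquad m=d\ell.
\]
The next statement is all that we need to know about sumsets.

\begin{proposition}\label{prop:exchange}
If $z,z'\in\reach(w)$ and $z'-z\ge2m$, then $z+m$ and $z'-m$ belong to $\reach(w)$.
\end{proposition}

\begin{proof}
First assume only that $z'-z\ge m$. Take compatible walks $v$ and $v'$ with endpoints $z$ and
$z'$. The differences $v'_i-v_i$ are at most $d$, and the positive ones add up to at least
$d\ell$. So for some $j\in\{1,\dots,d\}$, the differences equal to $j$ add up to at least $\ell$.
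Swap $v_i$ and $v'_i$ at $\ell/j$ of these positions. The two new walks are compatible with $w$
and end at $z+\ell$ and $z'-\ell$.

If $z'-z\ge2m$, we can apply this in turn to the pairs $(z+k\ell,z')$ for $k=0,\dots,d-1$, and we
reach $z+m$. The pairs $(z,z'-k\ell)$ lead to $z'-m$ in the same way.
\end{proof}

\subsection{Automaton for N-bridges}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\mathcal U$ be the family of N-walks that reach some multiple of $m$. It contains all
N-bridges. For $w\in\mathcal U$, let $\lo(w)$ and $\hi(w)$ be the smallest and largest reachable
multiples of $m$. By Proposition~\ref{prop:exchange}, two successive reachable multiples of $m$
cannot be $2m$ or more apart. So all multiples of $m$ from $\lo(w)$ to $\hi(w)$ are reachable, and
\begin{equation}\label{eq:criterion}
  w\text{ is an N-bridge}\iff\lo(w)\le0\le\hi(w).
\end{equation}
The same proposition gives
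\begin{equation}\label{eq:near}
  \lo(w)-\min(w)<2m\qquad\text{and}\qquad\max(w)-\hi(w)<2m,
\end{equation}
since otherwise $\lo(w)-m$ or $\hi(w)+m$ would be reachable.

For any N-walk $w$, let the state $\sigma(w)$ consist of the residues of $\min(w)$ and $\max(w)$
modulo $m$, together with the two sets
\begin{align*}
  \wbot(w)&=\{z-\min(w)\mid z\in\reach(w)\}\cap[0,2m),\\
  \wtop(w)&=\{\max(w)-z\mid z\in\reach(w)\}\cap[0,2m).
\end{align*}
There are finitely many states. When an N-step $\vs$ is appended, the residues increase by
$\min(\vs)$ and $\max(\vs)$. Also, a sum of two nonnegative integers is below $2m$ only if both
are. Viewing $\vs$ as an N-walk of length one, we get
\[
  \wbot(w\cdot\vs)=\big(\wbot(w)+\wbot(\vs)\big)\cap[0,2m),
\]
and likewise for $\wtop$. Thus $\sigma$ is a finite automaton.

By~\eqref{eq:near}, $w$ lies in $\mathcal U$ if and only if $\wbot(w)$ has an element congruent to
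$-\min(w)$ modulo~$m$. In that case the least such element is $\lo(w)-\min(w)$, and the least
element of $\wtop(w)$ congruent to $\max(w)$ is $\max(w)-\hi(w)$. Hence there are a set $Q$ of
states with $\mathcal U=\sigma^{-1}(Q)$, and integers $a_q,c_q$ for $q\in Q$, such that
\[
  \lo(w)=\min(w)+a_q\quad\text{and}\quad\hi(w)=\max(w)-c_q\qquad\text{whenever }\sigma(w)=q.
\]

By~\eqref{eq:criterion}, we obtain the N-bridges from the N-walks in $\mathcal U$ with
$\lo(w)\le0$ by removing those with $\hi(w)<0$. The latter form a subfamily of the former, since
$\lo(w)\le\hi(w)$. With the rational series $F_q$ of~\eqref{eq:transfer}, this reads
\begin{equation}\label{eq:B}
  B(x,y;t)=\sum_{q\in Q}\Big([x^{\le-a_q}]F_q(x,y;t)-[y^{<c_q}]F_q(x,y;t)\Big).
\end{equation}
Each term of this finite sum is algebraic by Lemma~\ref{lem:part}, applied to the variable $x$
with $\LL=\KK(y)$, or to the variable $y$ with $\LL=\KK(x)$. So $B(x,y;t)$ is algebraic.
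\end{proof}

\begin{remark}[Effectivity]
Like the proof in~\cite{PW}, this one computes $B(x,y;t)$. Generate the states from that of the
empty N-walk, solve the linear system~\eqref{eq:transfer}, and evaluate~\eqref{eq:B} by partial
fractions. We have not tried to make $m$ small. Any $m\ge1$ for which
Proposition~\ref{prop:exchange} holds will do, for instance $m=2$ for Dyck and Motzkin N-steps.
\end{remark}

\section{Conclusion}

To decide whether an N-walk is an N-bridge, it is enough to follow one residue class. For a
suitable modulus, the reachable points in that class have no holes, and a general step set can be
handled like the Dyck step set. For Dyck and Motzkin N-excursions, the square in
Proposition~\ref{prop:balanced} explains why their limiting proportions $1/4$ and $9/16$ are the
squares of those of N-meanders.

The conjecture of~\cite{PW} that N-excursions are algebraic for every step set is not settled
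here. Our automaton relies on the additivity of the lowest reachable point, which fails once walks
must stay nonnegative. The upward half of Proposition~\ref{prop:exchange} does remain true for
endpoints of meanders, since raising steps preserves nonnegativity, and it may be of use for that problem.

\end{document}
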